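\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The isoperimetric ratio of scalar flat metrics]{A weighted Sobolev inequality and the isoperimetric ratio of scalar flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

Carleman \cite{C} proved that every flat conformal metric on the unit disk $D$ obeys the Euclidean isoperimetric inequality. In analytic terms,
\[
4\pi\int_D e^{2u}\,dx\le\Big(\int_{\partial D}e^u\,d\theta\Big)^2
\]
when $u$ is harmonic. Hang, Wang and Yan \cite{HWY1,HWY2} found the counterpart of this in higher dimensions, with scalar flat metrics in place of flat ones, and turned it into a variational problem on manifolds. We give a short proof of the main theorem of \cite{HWY2}.

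Throughout, $(M^n,g)$ is a smooth compact Riemannian manifold of dimension $n\ge3$ with nonempty boundary $\Sigma$, and is connected as usual. Let $R$ be the scalar curvature, and let $\lambda_1(L_g)$ be the lowest Dirichlet eigenvalue of $L_g=-\frac{4(n-1)}{n-2}\Delta+R$. When $\lambda_1(L_g)>0$ the conformal class $[g]$ contains scalar flat metrics, and one defines
\[
I(M,g)=\frac{|M|^{\frac1n}}{|\Sigma|^{\frac1{n-1}}},\qquad
\Theta_{M,g}=\sup\{I(M,\widetilde g):\widetilde g\in[g],\ \widetilde R=0\}.
\]
Let $\omega_n$ be the volume of the unit ball $B_1\subset\R^n$.

\begin{theorem}[{\cite[Theorem 1.1]{HWY2}}]\label{main}
If $\lambda_1(L_g)>0$, then
\[
n^{-\frac1{n-1}}\omega_n^{-\frac1{n(n-1)}}=\Theta_{\overline B_1,g_{\R^n}}\le\Theta_{M,g}<\infty.
\]
If $\Theta_{M,g}>\Theta_{\overline B_1,g_{\R^n}}$, then $I(M,\widetilde g)=\Theta_{M,g}$ for some smooth scalar flat metric $\widetilde g\in[g]$.
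\end{theorem}

The proof in \cite{HWY2} treats the ball by rearrangement and a Kazdan--Warner identity. The passage to $M$ uses pointwise bounds and an asymptotic expansion for the Poisson kernel, a concentration compactness principle, and a regularity theory for the critical integral equation that builds on \cite{HWY1}. Later treatments of the inequality on the ball and its relatives \cite{DGZ,G}, and of analogous existence criteria \cite{GZ,JK}, also work with the kernel of the extension operator. For cases in which the strict inequality is known, see \cite{CJR,GZ,JX}.

The proof below needs none of these tools, and the Poisson kernel does not appear in it. It rests on two facts about the half space. The first is the sharp weighted Sobolev inequality
\begin{equation}\label{sob}
A\Big(\int_{\R^n_+}|w|^{\frac{2n}{n-1}}dx\Big)^{\frac{n-1}n}\le\int_{\R^n_+}x_n|\nabla w|^2dx,\qquad A=\frac{n-1}2\,\omega_n^{1/n},
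\end{equation}
which we prove by one integration by parts. The second is Green's formula: for $r>1$ and a positive harmonic function $u$ with enough decay,
\begin{equation}\label{HS}
\int_{\partial\R^n_+}u^r\,dx'=\frac{4(r-1)}r\int_{\R^n_+}x_n|\nabla u^{r/2}|^2dx.
\end{equation}
Our main observation is that \eqref{sob} and \eqref{HS} combine, with no loss in the constant, to give the isoperimetric inequality for scalar flat metrics on the ball. Moreover \eqref{sob} is a local inequality for arbitrary functions, so a partition of unity carries it to $M$. Finally, $r$ is a free parameter in \eqref{HS}, and varying it gives compactness and regularity at once. We know of no earlier use of \eqref{sob} in this problem.

The individual ingredients have earlier sources. Formula \eqref{HS} is the Hardy--Stein identity \cite{S}. Inequality \eqref{sob} is a cylindrically symmetric Hardy--Sobolev inequality on $\R^2\times\R^{n-1}$, whose best constant was found by Fabbri, Mancini and Sandeep \cite{FMS}; see also \cite{DSWZ}. Our proof of it uses Knothe's map \cite{K} as in Gromov's proof of the isoperimetric inequality \cite{MS}. It adapts the transport arguments of \cite{CNV,N}, and was suggested by the sharp trace inequalities of \cite{BCFGG}. The closest precedent known to us for the observation above is in the plane, where Carleman type inequalities between Bergman spaces are derived in \cite{BBHOP} from a sharp Sobolev inequality on the hyperbolic disk. The localization and the higher integrability estimate follow the ideas of Trudinger and Aubin for the Yamabe problem (\cite{A,T}, see also \cite{LP}). The formulation by harmonic extensions, and the plan of comparing $M$ with the flat model through an almost sharp inequality, are those of \cite{HWY2}. No result is taken from any of these papers: apart from calculus and basic functional analysis, we use only the linear elliptic theory listed in Section \ref{sec2.1}.

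Section \ref{sec2} fixes the setting and constructs Knothe's map. Section \ref{sec3} proves \eqref{sob} and settles the case of the ball. Section \ref{sec4} transfers the estimate to $M$. Section \ref{sec5} contains the lower bound and the existence of a smooth maximizer, and Section \ref{sec6} assembles Theorem \ref{main}.

\section{Some preliminaries}\label{sec2}

We fix the exponents
\[
\kappa=\frac n{n-1},\qquad p=\frac{2(n-1)}{n-2},\qquad q=\kappa p=\frac{2n}{n-2},
\]
and note that $\frac{q-p}q=\frac1n$ and $\frac nq=\frac{n-1}p$. For $r>1$ define $S_r>0$ by
\begin{equation}\label{Sr}
S_r^{-r}=\frac{4(r-1)}r\,A.
\end{equation}
Then $S_r$ is continuous in $r$, and $S_p^{-p}=n\omega_n^{1/n}$. The norm $\|\cdot\|_r$ is the $L^r$ norm over the set on which the function is defined. The measures on $M$ and $\Sigma$ are $d\mu$ and $dS$, and $\nu$ is the outer unit normal. Smooth means smooth up to the boundary.

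\subsection{Harmonic extensions}\label{sec2.1}

For $f\in C(\Sigma)$ let $Pf$ be the harmonic function on $M$ with boundary value $f$. Put
\[
N_{M,g}=\sup\Big\{\frac{\|Pf\|_q}{\|f\|_p}:f\in C^\infty(\Sigma),\ f>0\Big\}.
\]
The maximum principle gives $|Pf|\le P|f|$ and $\|Pf\|_\infty\le\|f\|_\infty$. By approximation, if $N_{M,g}<\infty$ then $P$ extends to a positivity preserving operator $L^p(\Sigma)\to L^q(M)$ of norm $N_{M,g}$, whose values are harmonic in the interior.

For $h\in L^m(M)$ with $m>n$, let $Th=-\partial v/\partial\nu$, where $-\Delta v=h$ and $v|_\Sigma=0$. Green's formula says
\begin{equation}\label{dual}
\int_M h\,Pf\,d\mu=\int_\Sigma f\,Th\,dS\qquad\text{for }f\in C(\Sigma).
\end{equation}
We use the following standard facts \cite[Chapters 3, 6, 8, 9]{GT}.
\begin{itemize}
\item[(a)] If $h$ is continuous, $h\ge0$ and $h\not\equiv0$, then $Th>0$. This is Hopf's lemma, applied to a smooth nonzero function between $0$ and $h$.
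\item[(b)] If $m>n$, then $\|Th\|_{C^{1-n/m}(\Sigma)}\le C\|h\|_m$, by the $W^{2,m}$ estimate and Morrey's embedding.
\item[(c)] Let $j\ge0$ be an integer and $0<\alpha<1$. If $f\in C^{j,\alpha}(\Sigma)$, then $Pf\in C^{j,\beta}(M)$ for some $\beta>0$. If $h\in C^{j,\alpha}(M)$, then $Th\in C^{j+1,\alpha}(\Sigma)$.
\end{itemize}
Finally, a positive harmonic function $u$ satisfies
\begin{equation}\label{power}
\Delta u^r=\frac{4(r-1)}r\,|\nabla u^{r/2}|^2.
\end{equation}

\subsection{Knothe's map}\label{sec2.2}

By a box we mean a product of $n$ nondegenerate compact intervals.

\begin{lemma}\label{knothe}
Let $Q,Q'$ be boxes, and let $F\in C^1(Q)$ and $G\in C^1(Q')$ be positive functions with the same integral. There is a $C^1$ diffeomorphism $\Phi:Q\to Q'$ such that
\[
G(\Phi)\det D\Phi=F,\qquad \dv\Phi\ge n(\det D\Phi)^{1/n}.
\]
\end{lemma}

\begin{proof}
Normalize both integrals to be $1$ and write $Q=\prod[a_i,b_i]$. Let $F_i(x_1,\dots,x_i)$ be the integral of $F$ in the last $n-i$ variables, so that $F_0=1$ and $F_n=F$. Define $\Psi_F$ to be the map with $i$-th component
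\[
\frac1{F_{i-1}(x_1,\dots,x_{i-1})}\int_{a_i}^{x_i}F_i(x_1,\dots,x_{i-1},t)\,dt.
\]
This component increases from $0$ to $1$ as $x_i$ runs through $[a_i,b_i]$. So $\Psi_F:Q\to[0,1]^n$ is a $C^1$ bijection. Its Jacobian matrix is lower triangular with diagonal entries $F_i/F_{i-1}>0$, and has determinant $F$. Take $\Phi=\Psi_G^{-1}\circ\Psi_F$. Then $D\Phi$ is again triangular with positive diagonal, and the stated inequality is the one between the arithmetic and geometric means.
\end{proof}

\section{Sharp inequalities on the half space and the ball}\label{sec3}

The goal of this section is the following computation.

\begin{theorem}\label{ball}
We have $N_{\overline B_1,g_{\R^n}}=S_p$, and the supremum is attained at $f=1$.
\end{theorem}

We first prove the weighted Sobolev inequality.

\begin{lemma}\label{weighted}
Inequality \eqref{sob} holds for every $w\in C^1(\overline{\R^n_+})$ with compact support. Here $w$ need not vanish on $\partial\R^n_+$.
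\end{lemma}

\begin{proof}
Let $G(y)=|y|^{-2n}$ and $V=2^{-n}\omega_n$. The inversion $y\mapsto y/|y|^2$ has Jacobian $G$ in absolute value, and it maps $\{y_n>t\}$ onto a ball of diameter $1/t$. Hence $\int_{y_n>t}G\,dy=Vt^{-n}$ for $t>0$, and so
\begin{equation}\label{moments}
\int_{y_n>1}G\,dy=V,\qquad\int_{y_n>1}y_nG\,dy=\int_1^\infty nVt^{-n}dt=\kappa V.
\end{equation}

Assume $w\not\equiv0$ and put $F=|w|^{2\kappa}$. This is a $C^1$ function with $|\nabla F|=2\kappa F^{\frac{n+1}{2n}}|\nabla w|$. Choose a box $Q=[-L,L]^{n-1}\times[0,L]$ containing the support of $w$, so that $x_nF=0$ on $\partial Q$. Given a box $Q'\subset\{y_n\ge1\}$ and $\varepsilon>0$, define $c$ by $\int_Q(F+\varepsilon)\,dx=c\int_{Q'}G\,dy$. Lemma \ref{knothe}, applied to $F+\varepsilon$ and $cG$, gives a map $\Phi$ with
\[
\dv\Phi\ge nc^{-1/n}F^{1/n}|\Phi|^2.
\]
Write $Z=F^{\frac{n+1}{2n}}|\Phi|$. Integrating by parts and completing the square,
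\begin{align*}
\int_QF\Phi_n\,dx=-\int_Qx_n\dv(F\Phi)\,dx
&\le\int_Qx_n\big(2\kappa|\nabla w|Z-nc^{-1/n}Z^2\big)dx\\
&\le\frac{\kappa^2c^{1/n}}n\int_Qx_n|\nabla w|^2dx.
\end{align*}
By the change of variables $y=\Phi(x)$, the left side is at least
\[
c\int_{Q'}y_nG\,dy-\varepsilon|Q|\max_{Q'}y_n.
\]
Let $\varepsilon\to0$, and then let $Q'$ exhaust $\{y_n\ge1\}$. By \eqref{moments}, $c$ tends to $c_0=V^{-1}\int F\,dx$, and we obtain
\[
\int_{\R^n_+}x_n|\nabla w|^2dx\ge\frac n\kappa Vc_0^{1-1/n}=(n-1)V^{1/n}\|w\|_{2\kappa}^2=A\|w\|_{2\kappa}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
For $f=1$ the ratio in question is $\omega_n^{1/q}(n\omega_n)^{-1/p}=S_p$. To prove the upper bound we may, by scaling, replace $B_1$ by the ball $B$ with center $e_n/2$ and radius $1/2$. Let $v\in C^\infty(\overline B)$ be positive and harmonic. Its Kelvin transform
\[
u(x)=|y|^{2-n}\,v\big(y/|y|^2\big),\qquad y=x+e_n,
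\]
is positive and harmonic on $\overline{\R^n_+}$. The inversion multiplies lengths by $|y|^{-2}$, so
\begin{equation}\label{kelvin}
\|u\|_{L^q(\R^n_+)}=\|v\|_{L^q(B)},\qquad\|u\|_{L^p(\partial\R^n_+)}=\|v\|_{L^p(\partial B)}.
\end{equation}
The function $w=u^{p/2}$ satisfies $w=O(|y|^{1-n})$ and $|\nabla w|=O(|y|^{-n})$. Cutting it off at radius $L$ changes $\int x_n|\nabla w|^2dx$ by $O(L^{1-n})$, so \eqref{sob} holds for $w$. Next apply Green's formula to $x_n$ and $u^p$ on the half ball of radius $L$. The hemisphere contributes $O(L^{1-n})$, so \eqref{power} gives \eqref{HS} with $r=p$. Therefore
\[
\|u\|_{L^p(\partial\R^n_+)}^p=\frac{4(p-1)}p\int_{\R^n_+}x_n|\nabla w|^2dx\ge\frac{4(p-1)}pA\|w\|_{2\kappa}^2=S_p^{-p}\|u\|_{L^q(\R^n_+)}^p.
\]
By \eqref{kelvin} this is the required bound for $v$.
\end{proof}

For later use we record \eqref{kelvin} in the case $v=1$:
\begin{equation}\label{bubble}
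\|U\|_{L^q(\R^n_+)}=S_p\|U\|_{L^p(\partial\R^n_+)},\qquad U(x)=|x+e_n|^{2-n}.
\end{equation}

\section{An almost sharp inequality on manifolds}\label{sec4}

\begin{proposition}\label{almost}
For each $r>1$ and $\varepsilon>0$ there is a constant $C=C(M,g,r,\varepsilon)$ such that every positive $f\in C^\infty(\Sigma)$ satisfies
\[
\|Pf\|_{\kappa r}\le(S_r+\varepsilon)\|f\|_r+C\|f\|_1.
\]
\end{proposition}

\begin{proof}
Fix $\rho\in C^\infty(M)$ which is positive in the interior and equals the distance to $\Sigma$ near $\Sigma$. Let $0<\delta<1$.

Around each $z\in M$ there are coordinates, with values in a relatively open subset of $\overline{\R^n_+}$, such that $g_{ij}(z)=\delta_{ij}$ and $x_n/\rho\to1$ at $z$. Indeed, for $z\in\Sigma$ we take Fermi coordinates, in which $x_n=\rho$. For interior $z$ we take normal coordinates, translated so that $x_n(z)=\rho(z)$. Lemma \ref{weighted} then shows that
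\[
A\|w\|_{2\kappa}^2\le(1+\delta)\int_M\rho|\nabla w|^2d\mu
\]
for smooth $w$ supported in a small enough neighborhood of $z$. Cover $M$ by finitely many such neighborhoods and choose smooth functions $\eta_i$ supported in them with $\sum\eta_i^2=1$. For any $w\in C^\infty(M)$,
\[
\|w\|_{2\kappa}^2=\Big\|\sum\eta_i^2w^2\Big\|_\kappa\le\sum\|\eta_iw\|_{2\kappa}^2,\qquad
\sum|\nabla(\eta_iw)|^2=|\nabla w|^2+w^2\sum|\nabla\eta_i|^2.
\]
Consequently
\begin{equation}\label{sobM}
A\|w\|_{2\kappa}^2\le(1+\delta)\int_M\rho|\nabla w|^2d\mu+C\|w\|_2^2.
\end{equation}

Now let $u=Pf$ and $w=u^{r/2}$. Since $\rho=0$ and $\partial\rho/\partial\nu=-1$ on $\Sigma$, Green's formula and \eqref{power} give
\[
\frac{4(r-1)}r\int_M\rho|\nabla w|^2d\mu=\int_\Sigma f^rdS+\int_Mu^r\Delta\rho\,d\mu.
\]
Insert this in \eqref{sobM}, use \eqref{Sr}, and take $r$-th roots. The result is
\[
\|u\|_{\kappa r}\le(1+\delta)S_r\|f\|_r+C\|u\|_r.
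\]
As $1<r<\kappa r$, H\"older's and Young's inequalities bound the last term by $\delta\|u\|_{\kappa r}+C'\|u\|_1$. By \eqref{dual}, $\|u\|_1=\int_\Sigma f\,T1\,dS\le C\|f\|_1$. It remains to take $\delta$ so small that $\frac{1+\delta}{1-\delta}S_r\le S_r+\varepsilon$.
\end{proof}

\section{A criterion for smooth maximizers}\label{sec5}

In this section we write $N=N_{M,g}$. No curvature assumption is needed.

\begin{theorem}\label{criterion}
We have $S_p\le N<\infty$. If $N>S_p$, then there is a positive $f\in C^\infty(\Sigma)$ with $\|f\|_p=1$ and $\|Pf\|_q=N$.
\end{theorem}

Finiteness is the case $r=p$ of Proposition \ref{almost}. For the lower bound, we raise the exponent in $U$ slightly, which produces subharmonic test functions on $M$.

\begin{lemma}\label{lower}
$N\ge S_p$.
\end{lemma}

\begin{proof}
Take Fermi coordinates centered at a point of $\Sigma$, so that $g_{ij}=\delta_{ij}+O(|x|)$. Fix $a>n-2$, and for $t>0$ put $y=x+te_n$. Since $|x|\le|y|$ when $x_n\ge0$, there is $\delta>0$, independent of $t$, such that
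\[
\Delta_g|y|^{-a}=a(a+2-n)|y|^{-a-2}+O(|y|^{-a-1})\ge0\qquad\text{where }|y|\le\delta.
\]
For $t<\delta$ let $\varphi_t=(|y|^{-a}-\delta^{-a})_+$, extended by zero to $M$. The maximum principle on $\{\varphi_t>0\}$ gives $P(\varphi_t|_\Sigma)\ge\varphi_t$, and hence
\[
\|\varphi_t\|_{L^q(M)}\le N\|\varphi_t\|_{L^p(\Sigma)}.
\]
As $t\to0$, the functions $t^a\varphi_t(tx)$ increase to $U_a(x)=|x+e_n|^{-a}$, and $U_a\le U$. Because $\frac nq=\frac{n-1}p$, rescaling and dominated convergence yield
\[
\|U_a\|_{L^q(\R^n_+)}\le N\|U_a\|_{L^p(\partial\R^n_+)}.
\]
Let $a\downarrow n-2$ and use \eqref{bubble}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Only the last assertion remains, so assume $N>S_p$. Constants $C$ below do not depend on $k$.

\smallskip
\emph{Step 1. Smooth approximate maximizers.}
Choose nonzero functions $\chi_k\in C_c^\infty(M\setminus\Sigma)$ with $0\le\chi_k\uparrow1$ in the interior, and let
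\[
\Lambda_k=\sup\Big\{\int_M\chi_k|Pf|^qd\mu:\|f\|_p=1\Big\}.
\]
By monotone convergence, $0<\Lambda_k\uparrow N^q$. Harmonic functions that converge weakly in $L^q(M)$ converge uniformly on the support of $\chi_k$, so this functional is weakly sequentially continuous on $L^p(\Sigma)$. Thus $\Lambda_k$ is attained at some $f_k$ with $\|f_k\|_p=1$, and we may take $f_k\ge0$ since $|Pf|\le P|f|$. The harmonic function $u_k=Pf_k$ is then positive in the interior, so $\chi_ku_k^{q-1}$ is smooth. By \eqref{dual}, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\Lambda_kf_k^{p-1}=T(\chi_ku_k^{q-1}).
\end{equation}
Facts (a) and (c) show that $f_k$ is positive and smooth.

\smallskip
\emph{Step 2. A bound above the critical exponent.}
For $p<r<2p-1$ put $b=r-p+1\in(1,p)$ and $s=r/b>1$. As $r\downarrow p$ we have $s\to p$. Since $S_p<N$, we can fix $r$ and $\varepsilon>0$ so that
\begin{equation}\label{gap}
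(S_r+\varepsilon)^{p-1}(S_s+\varepsilon)<N^p.
\end{equation}
Let $X_k=\|f_k\|_r$, so that $\|f_k^b\|_s=X_k^b$. Both $f_k$ and $f_k^b$ are bounded in $L^1(\Sigma)$, because $b<p$. Multiply \eqref{EL} by $f_k^b$ and integrate, using \eqref{dual}. Then apply H\"older's inequality with
\[
\frac{q-p}q+\frac{p-1}{\kappa r}+\frac1{\kappa s}=\frac1n+\frac1\kappa=1,
\]
followed by Proposition \ref{almost} for the exponents $r$ and $s$:
\begin{align*}
\Lambda_kX_k^r=\int_M\chi_ku_k^{q-1}P(f_k^b)\,d\mu
&\le\|u_k\|_q^{q-p}\,\|u_k\|_{\kappa r}^{p-1}\,\|P(f_k^b)\|_{\kappa s}\\
&\le N^{q-p}\big((S_r+\varepsilon)X_k+C\big)^{p-1}\big((S_s+\varepsilon)X_k^b+C\big).
\end{align*}
Here $p-1+b=r$ and $\Lambda_k\to N^q$. If $X_k\to\infty$ along a subsequence, dividing by $X_k^r$ would contradict \eqref{gap}. So $X_k$ is bounded, and Proposition \ref{almost} gives $\|u_k\|_{\kappa r}\le C$.

\smallskip
\emph{Step 3. Passage to the limit.}
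Since $\frac{\kappa r}{q-p}>\frac q{q-p}=n$, we can choose $\sigma\in(0,p-1)$ so close to $p-1$ that $m=\frac{\kappa r}{q-1-\sigma}>n$. By \eqref{EL}, fact (b) and Step 2,
\[
\|f_k^{p-1}\|_{C^{1-n/m}(\Sigma)}\le C\|u_k^{q-1}\|_m\le C\|u_k\|_\infty^\sigma\|u_k\|_{\kappa r}^{q-1-\sigma}\le C\|f_k\|_\infty^\sigma.
\]
The left side is at least $\|f_k\|_\infty^{p-1}$, and $\sigma<p-1$. Hence $\|f_k\|_\infty$ is bounded, and therefore so is the left side. Along a subsequence, $f_k$ converges uniformly to some $f\ge0$, and $u_k$ converges uniformly to $u=Pf$. In the limit,
\[
\|f\|_p=1,\qquad\|u\|_q=N,\qquad N^qf^{p-1}=T(u^{q-1}).
\]
By (a) and (b), $f$ is positive and H\"older continuous, and $u\ge\min f>0$. By (c) and the last equation, $f\in C^{j,\alpha}$ implies $f\in C^{j+1,\beta}$ for some $\beta>0$. Thus $f$ is smooth.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

Since $\lambda_1(L_g)>0$, there is a smooth $\phi$ with $L_g\phi=0$ and $\phi|_\Sigma=1$. Its negative part lies in $H_0^1(M)$, and testing the equation with it shows that it vanishes. The strong maximum principle gives $\phi>0$, so $\phi^{\frac4{n-2}}g$ is a scalar flat metric. As $\Theta_{M,g}$ is determined by $[g]$, we may assume that $g$ itself is scalar flat.

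The scalar flat metrics in $[g]$ are then exactly the metrics $g_f=(Pf)^{\frac4{n-2}}g$ with $f$ smooth and positive. The volume of $g_f$ is $\|Pf\|_q^q$ and its boundary area is $\|f\|_p^p$. Hence
\[
I(M,g_f)=\Big(\frac{\|Pf\|_q}{\|f\|_p}\Big)^{\frac p{n-1}},\qquad\Theta_{M,g}=N_{M,g}^{\frac p{n-1}}.
\]
The same formulas hold for the Euclidean ball, so Theorems \ref{ball} and \ref{criterion} give
\[
n^{-\frac1{n-1}}\omega_n^{-\frac1{n(n-1)}}=S_p^{\frac p{n-1}}=\Theta_{\overline B_1,g_{\R^n}}\le\Theta_{M,g}<\infty.
\]
If $\Theta_{M,g}>\Theta_{\overline B_1,g_{\R^n}}$, then $N_{M,g}>S_p$. The function $f$ of Theorem \ref{criterion} then defines a smooth scalar flat metric $g_f\in[g]$ with $I(M,g_f)=\Theta_{M,g}$. \qed

\end{document}
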